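\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bq}{\bar q}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\def\div{\mathop{\rm div}\nolimits}
\def\spt{\mathop{\rm Spt}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}

\title{The Optimal Dimension and a Characterization of Anomalous Dissipation Measures}
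\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smallest Hausdorff dimension of a space-time set carrying the anomalous dissipation of an $L^q_tL^r_x$ weak solution of the incompressible Euler equations. This is done in every space dimension $d\geq 2$, for all $3\leq q,r\leq\infty$, and for every relative scaling of time and space. The lower bound improves that of De Rosa, Drivas and Inversi, allows signed dissipation and, in the interior, requires no extra integrability of the pressure. It is attained, for all scalings at once, by an unforced solution satisfying the local energy inequality. When $3<q,r<\infty$ we also identify the dissipation measures themselves: a compactly supported non-negative measure occurs if and only if an explicit maximal function of it lies in $L^q_tL^r_x$.
\end{abstract}
\maketitle

\noindent\textbf{MSC (2020):} 35Q31 - 35D30 - 28A78 - 42B25 - 76F02.

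\section{Introduction}

Consider, in a non-empty open subset $\Omega$ of $\R^d$ with $d\geq2$, the equations of an ideal incompressible fluid
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t u+\div(u\otimes u)+\nabla p=0\\
\div u=0
\end{array}\right.\qquad\text{in }\Omega\times(0,T).
\end{equation}
A \emph{weak solution} is a pair $(u,p)\in L^3_{\rm loc}\times L^{3/2}_{\rm loc}$ solving \eqref{E} in the sense of distributions. In the theories of Kolmogorov \cite{K41} and Onsager \cite{O49}, a turbulent flow keeps losing energy as the viscosity tends to zero. Following Duchon and Robert \cite{DR00}, this \emph{anomalous dissipation} is recorded on a weak solution by the distribution
\begin{equation}\label{DR}
\langle\eps[u],\varphi\rangle:=\int_0^T\!\!\int_\Omega\left[\frac{|u|^2}{2}\partial_t\varphi+\left(\frac{|u|^2}{2}+p\right)u\cdot\nabla\varphi\right]dx\,dt .
\end{equation}
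The local energy inequality is the requirement that $\eps[u]$ be a non-negative measure. Experiments indicate that the dissipation lives on a fractal set \cite{MS91}, and it is natural to ask how small such a set can be.

Size is measured with the cylinders $\cC^\alpha_\delta(x,t)=B_\delta(x)\times(t-\delta^\alpha,t+\delta^\alpha)$, where $\alpha>0$. We set
\[
\cH^s_\alpha(S)=\lim_{\eta\to0}\ \inf\Big\{\sum_i\delta_i^s\ :\ S\subset\bigcup_i\cC^\alpha_{\delta_i}(x_i,t_i),\ \delta_i\leq\eta\Big\}
\]
and write $\dim_{\cH_\alpha}$ for the associated dimension. The usual Hausdorff dimension corresponds to $\alpha=1$. De Rosa, Drivas and Inversi \cite[Theorem 1.2]{DDI} proved that if $3\leq q,r\leq\infty$, $u\in L^q_tL^r_x$, $p\in L^{q/2}_tL^{r/2}_x$ and $\eps[u]\geq0$, then
\begin{equation}\label{old}
\eps[u]\ll\cH^{\tilde s}_{\tilde\alpha},\qquad\text{where}\quad
\tilde s=\frac{d\left(1-\frac2r\right)-\frac{d+2}{q}}{1-\frac1q},\quad\tilde\alpha=\frac{d+2-\tilde s}{2},
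\end{equation}
provided $\tilde s\geq0$. Optimality is discussed there only for bounded solutions.

In this paper we find the optimal exponent for all $q$, $r$ and $\alpha$, and we construct Euler solutions attaining it. We then describe exactly which measures arise as $\eps[u]$.

\subsection{The optimal dimension}
Given $3\leq q,r\leq\infty$, and with the convention $1/\infty=0$, put
\begin{equation}\label{par}
\kappa=d\Big(1-\frac3r\Big)-1,\quad
\bq=\begin{cases}\min(q,r)&\text{if }\kappa\geq0,\\ q&\text{if }\kappa<0,\end{cases}\quad
m=\max(\bq,r),\quad
\sigma=d\Big(1-\frac2r\Big)-\frac{d+2}{\bq}.
\end{equation}
Note that $\kappa\geq0$ means $r\geq\frac{3d}{d-1}$. If $\sigma\geq0$ we define
\begin{equation}\label{salpha}
\begin{gathered}
s_*=\frac{\sigma}{1-\frac1{\bq}-\frac2m},\qquad\alpha_*=\frac{d+2-s_*}{2},\qquad s_0=\frac{\max(\kappa,0)}{1-\frac3m},\\
s(\alpha)=s_0+(s_*-s_0)\min\Big(1,\frac{\alpha}{\alpha_*}\Big).
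\end{gathered}
\end{equation}
If $\sigma<0$ we set $s(\alpha)=0$.

\begin{theorem}[Lower bound]\label{t:lower}
Let $3\leq q,r\leq\infty$. Let $(u,p)$ be a weak solution of \eqref{E} such that $u\in L^q_{\rm loc}(0,T;L^r_{\rm loc}(\Omega))$ and $\eps[u]$ is a signed Radon measure. Then
\[
|\eps[u]|\ll\cH^{s(\alpha)}_\alpha\qquad\text{for every }\alpha>0.
\]
If $\sigma\geq0$ and $\bq<\infty$, then $|\eps[u]|$ vanishes on all Borel sets of finite $\cH^{s(\alpha)}_\alpha$ measure. In all cases, a set $S$ on which a non-trivial $\eps[u]$ is concentrated has $\dim_{\cH_\alpha}S\geq s(\alpha)$.

Suppose moreover that $\Omega$ is bounded, that $(u,p)\in L^q(0,T;L^r(\Omega))\times L^{q/2}(0,T;L^{r/2}(\Omega))$, and that the right-hand side of \eqref{DR} is represented for $\varphi\in C^1_c(\overline\Omega\times(0,T])$ by a signed Radon measure $\overline\eps[u]$ on $\overline\Omega\times(0,T]$. Then $\overline\eps[u]$ has the same properties.
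\end{theorem}

\begin{theorem}[Sharpness]\label{t:sharp}
For all $3\leq q,r\leq\infty$ there is a weak solution
\[
(u,p)\in L^q(0,T;L^r(\Omega))\times L^{q/2}(0,T;L^{r/2}(\Omega))
\]
of \eqref{E}, vanishing for $x$ outside a compact subset of $\Omega$ and for $t$ near $T$, such that $\eps[u]$ is a non-trivial, non-negative, compactly supported measure and
\[
\dim_{\cH_\alpha}\spt\eps[u]=s(\alpha)\qquad\text{for every }\alpha>0.
\]
\end{theorem}

We compare these statements with earlier work. Whenever $\tilde s\geq0$ one has $s_*\geq\tilde s$, so that $\tilde\alpha\geq\alpha_*$ and the optimal exponent in \eqref{old} is $s_*$. It is strictly larger than $\tilde s$ except in three cases: $\tilde s=0$; $r=\infty$; and $q=\infty$ with $r\leq\frac{3d}{d-1}$. In those cases Theorem \ref{t:sharp} shows that \eqref{old} was optimal. Some values are listed in Section \ref{s:num}.

The gain comes from testing \eqref{DR} on a whole covering at once, by means of a maximum of cutoffs. This device is used by Leslie and Shvydkoy in \cite{LS1} for the Navier--Stokes equations, and in \cite[Theorem 5.1]{LS2} for the energy measure of an Euler solution at its first blow-up time. The exponent they obtain on that single time slice is $d-\frac{2/q}{1-2/r-1/q}$, which equals $s_*$ when $q\leq r$. When $q>r$ and $\sigma>0$ it exceeds $s_*$, so by Theorem \ref{t:sharp} it does not extend to dissipation spread in time. For $q\geq r\geq\frac{3d}{d-1}$, the isotropic value $s(1)=d+1-\frac r{r-3}$ is the one given by \v Silhav\'y's theorem on divergence-measure fields \cite[Theorem 3.2]{S05}. Isotropic bounds under positive Besov regularity, which is not assumed here, are proved in \cite{DDII}.

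\begin{remark}[Pressure]
The interior part of Theorem \ref{t:lower} uses only $p\in L^{3/2}_{\rm loc}$, the standard condition under which \eqref{DR} is defined. In particular, the loss in the exponent for $r=\infty$ described in \cite[Remark 1.3]{DDI} does not occur.
\end{remark}

\subsection{Which measures are dissipations}
For $y=(x,t)$ write $Q(y,\ell,\tau)=B_\ell(x)\times(t-\tau,t+\tau)$. The energy $\mu(Q)$ lost in such a cylinder is either stored in the ball beforehand or carried through its boundary. Each option requires a certain velocity. This suggests defining, for a non-negative measure $\mu$,
\begin{equation}\label{V}
\cV\mu(y)=\sup\ \min\left\{\Big(\frac{\mu(Q)}{\ell^d}\Big)^{\frac12},\Big(\frac{\mu(Q)}{\tau\ell^{d-1}}\Big)^{\frac13}\right\},
\end{equation}
where the supremum is over all $Q=Q(y',\ell,\tau)$ with $y\in Q$ and $\ell,\tau\leq1$.

\begin{theorem}[Characterization]\label{t:char}
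Let $3<q,r<\infty$ and let $\mu$ be a finite non-negative measure with compact support in $\Omega\times(0,T)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\mu=\eps[u]$ for a weak solution of \eqref{E} with $u\in L^q_tL^r_x$ and $p\in L^{q/2}_tL^{r/2}_x$ locally.
\item[(ii)] $\mu=-\partial_tf-\div G$ for some $f\in L^{q/2}_tL^{r/2}_x$ and $G\in L^{q/3}_tL^{r/3}_x$ locally.
\item[(iii)] $\cV\mu\in L^q(\R;L^r(\R^d))$.
\end{itemize}
The implication (iii)$\Rightarrow$(i) holds for all $3\leq q,r<\infty$.
\end{theorem}

Thus the Euler equations put no constraint on $\mu$ beyond the linear one in (ii). The equivalence of (ii) and (iii) is an anisotropic relative of the solvability theory for $\div F=\mu$ of Phuc and Torres \cite{PT08}. Theorem \ref{t:lower} excludes atoms when $\sigma\geq0$. Below this threshold there is no restriction at all.

\begin{corollary}[Full flexibility]\label{c:all}
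If $\sigma<0$, every finite non-negative measure with compact support in $\Omega\times(0,T)$ satisfies (i).
\end{corollary}

The solutions are built in two stages. We first transport a non-negative density onto the target measure at a controlled speed. We then realize this density and its flux by convex integration. The second stage adapts the method of De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}, with the energy flux added to the unknowns as done by Gebhard and Kolumb\'an \cite{GK} for bounded planar flows.

\begin{remark}[Scope]
We do not claim that our solutions are vanishing viscosity limits. Theorems \ref{t:lower} and \ref{t:sharp} include all the endpoints, whereas the equivalence in Theorem \ref{t:char} is proved only for $3<q,r<\infty$.
\end{remark}

\section{Measure theoretic and transport tools}\label{s:tools}

\subsection{Anisotropic measures and mixed norms}
For $\delta\leq1$ we have $\cC^\alpha_\delta\subset\cC^\beta_\delta$ if $\beta\leq\alpha$, and $\cC^\alpha_\delta\subset\cC^\beta_{\delta^{\alpha/\beta}}$ if $\beta\geq\alpha$. Therefore
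\begin{equation}\label{comp}
\cH^s_\beta\leq\cH^s_\alpha\quad\text{if }\beta\leq\alpha,\qquad\qquad\cH^s_\beta\leq\cH^{s\alpha/\beta}_\alpha\quad\text{if }\beta\geq\alpha.
\end{equation}
We write $\|\cdot\|_{q,r}$ for the norm of $L^qL^r=L^q(\R;L^r(\R^d))$.

\begin{lemma}[Disjoint pieces]\label{l:disj}
If the measurable sets $E_i$ are disjoint and $n\geq\max(q,r)$, then
\[
\big\|\big(\|f\one_{E_i}\|_{q,r}\big)_i\big\|_{\ell^n}\leq\|f\one_{\bigcup_iE_i}\|_{q,r}.
\]
\end{lemma}
\begin{proof}
Let $a_i(t)=\|(f\one_{E_i})(t)\|_{L^r}$. As $n\geq q$, Minkowski's inequality bounds the left-hand side by the $L^q$ norm of $t\mapsto\|(a_i(t))_i\|_{\ell^n}$. As $n\geq r$, this function is at most $\|(a_i(t))_i\|_{\ell^r}=\|(f\one_{\bigcup_iE_i})(t)\|_{L^r}$.
\end{proof}

We denote by $\av{f}{Q}$ the average of $f$ on $Q$, and we set $Mf(y)=\sup_{Q\ni y}\av{|f|}{Q}$, the supremum being over all cylinders $Q(y',\ell,\tau)$. This operator is dominated by the composition of the Hardy--Littlewood operators in $x$ and in $t$. By the Fefferman--Stein inequality \cite{FS}, in the mixed norm form of \cite{Ba},
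\begin{equation}\label{max}
M\text{ is bounded on }L^aL^b\text{ for all }1<a,b<\infty.
\end{equation}

\subsection{The exponents}
From \eqref{par} we get the identity
\begin{equation}\label{id}
3\sigma=2\kappa+(d+2)\left(1-\tfrac3{\bq}\right).
\end{equation}

\begin{lemma}\label{l:exp}
Let $\sigma\geq0$. Then $m>3$ and $0\leq s_0\leq s_*\leq d$. The functions
\[
\gamma_2(\beta)=\frac{d\left(1-\frac2r\right)-\frac{2\beta}{\bq}}{1-\frac2m},\qquad\gamma_3(\beta)=\frac{\kappa+\beta\left(1-\frac3{\bq}\right)}{1-\frac3m}
\]
satisfy $\gamma_3(\beta)\leq s_*\leq\gamma_2(\beta)$ for $\beta\leq\alpha_*$, with equalities at $\beta=\alpha_*$. If $\kappa\geq0$, then $s(\alpha)=\gamma_3(\alpha)$ for $\alpha\leq\alpha_*$.
\end{lemma}
\begin{proof}
If $m=3$, then $\bq=r=3$ and $\sigma=-\frac23$. Hence $m>3$, and all denominators are positive. The bound $s_*\leq d$ follows from $d(1-\frac1{\bq}-\frac2m)-\sigma=\frac2{\bq}+2d(\frac1r-\frac1m)\geq0$. The numerator of $\gamma_2(\alpha_*)$ is $\sigma+s_*/\bq=(1-\frac2m)s_*$. By \eqref{id}, that of $\gamma_3(\alpha_*)$ is $\frac12\big(3\sigma-s_*(1-\frac3{\bq})\big)=(1-\frac3m)s_*$. The remaining claims hold because $\gamma_2$ is non-increasing, $\gamma_3$ is affine and non-decreasing, and $s_0=\max(\gamma_3(0),0)$.
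\end{proof}

\subsection{Energy currents}

\begin{definition}[Energy current]
A \emph{current} is a triple $(e,F,W)$ of Borel functions on $\R^{d+1}$ with bounded support, where $F$ is $\R^d$-valued, $0\leq W\in L^qL^r$, and almost everywhere
\[
0\leq e\leq W^2,\qquad|F|\leq We.
\]
It is \emph{regular} if $e,F,W$ are continuous outside a closed Lebesgue null set.
\end{definition}

One should think of $e$ as an energy density moving with speed at most $W$. Sums of currents are currents, and so are series with $\sum_k\|W_k\|_{q,r}<\infty$. We write $[A]$ for the uniform probability measure on a set $A$.

\begin{lemma}[Dilations]\label{l:dil}
Let $\mathsf B$ be the open unit ball, or the open unit cube, centred at $0\in\R^d$. Let $R:[t_1,t_2]\to(0,\infty)$ be Lipschitz and put $A_t=x_0+R(t)\mathsf B$. Define
\[
e=|A_t|^{-1}\one_{A_t}(x)\one_{(t_1,t_2)}(t),\qquad F=\frac{R'(t)}{R(t)}(x-x_0)\,e.
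\]
Then $|F|\leq\sqrt d\,|R'|e$ and $\partial_te+\div F=[A_{t_1}]\otimes\delta_{t_1}-[A_{t_2}]\otimes\delta_{t_2}$.
\end{lemma}
\begin{proof}
For a test function $\varphi$, the derivative of $t\mapsto|\mathsf B|^{-1}\int_{\mathsf B}\varphi(x_0+R(t)\xi,t)\,d\xi$ is $\int(e\partial_t\varphi+F\cdot\nabla\varphi)\,dx$. Integrate over $(t_1,t_2)$.
\end{proof}

\begin{lemma}[Halving a cube]\label{l:half}
Let $A$ be an open cube of side $\ell$ and $\frac12A$ the concentric cube of side $\ell/2$. Let $I=(t_0,t_0+\tau)$ and $\mathfrak m>0$. Set
\begin{equation}\label{U}
U=\min\left\{\Big(\frac{\mathfrak m}{\ell^d}\Big)^{\frac12},\Big(\frac{\mathfrak m}{\tau\ell^{d-1}}\Big)^{\frac13}\right\},\qquad h=\frac\ell U,\qquad\Theta=\max(h,\tau).
\end{equation}
There is a regular current with $W=C_dU\one_{A\times(t_0,t_0+h+\tau)}$ and
\[
\partial_te+\div F=\mathfrak m\,[A\times I]-\mathfrak m\,[\tfrac12A\times(I+h)].
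\]
Moreover,
\begin{equation}\label{Theta}
\Theta=\mathfrak m\,U^{-3}\ell^{1-d}=\max\big(\mathfrak m^{-1/2}\ell^{1+d/2},\tau\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $U^3h\ell^{d-1}\leq\mathfrak m$ and $U^3\tau\ell^{d-1}\leq\mathfrak m$, and at least one of these is an equality. This gives \eqref{Theta}. Apply Lemma \ref{l:dil} on $[t_0,t_0+h]$, with $R$ decreasing linearly from $\ell$ to $\ell/2$. Multiply by $\mathfrak m$ and convolve in time with $\tau^{-1}\one_{(0,\tau)}$. The resulting $e,F$ solve the required equation and are continuous by dominated convergence. They satisfy $|F|\leq\sqrt d\,Ue$ and $e\leq2^d\mathfrak m\ell^{-d}h/\Theta=2^dU^2$.
\end{proof}

\section{Optimal regularity of the dissipation}\label{s:lower}

Theorem \ref{t:lower} is deduced from the following statement.

\begin{proposition}\label{p:lower}
In the setting of Theorem \ref{t:lower}, let $\sigma\geq0$, $0<\beta\leq\alpha_*$ and $\gamma:=\gamma_3(\beta)\geq0$. Let $\mu$ be either $\eps[u]$ or $\overline\eps[u]$, and let $K$ be a compact subset of its domain. Assume that $\cH^\gamma_\beta(K)=0$, or that $\cH^\gamma_\beta(K)<\infty$ and $\bq<\infty$. Then $\mu(K)=0$.
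\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:lower}]
If $\sigma<0$ there is nothing to prove, since only the empty set is $\cH^0_\alpha$-null. Let $\sigma\geq0$. If $\alpha<\alpha_*$ and $\kappa\geq0$, take $\beta=\alpha$, so that $\gamma=s(\alpha)$. Otherwise take $\beta=\alpha_*$, so that $\gamma=s_*$ and $s(\alpha)=\gamma\min(1,\alpha/\beta)$. In both cases $\cH^\gamma_\beta\leq\cH^{s(\alpha)}_\alpha$ by \eqref{comp}. Hence Proposition \ref{p:lower} shows that $\mu$ vanishes on every compact subset of a Borel set $S$ as in the statement. By inner regularity it vanishes on all Borel subsets of $S$, that is, $|\mu|(S)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Since $\gamma\leq d<d+\beta$, the set $K$ is Lebesgue null. Since $\bq\leq q$, the integrability assumptions also hold with $\bq$ in place of $q$.

\textsc{Step 1}: cutoffs. Given $\eta\in(0,1)$, cover $K$ by finitely many cylinders $\cC^\beta_{\delta_i}(y_i)$ meeting $K$, with
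\[
\eta\geq\delta_1\geq\delta_2\geq\cdots,\qquad\mathsf S:=\sum_i\delta_i^\gamma\leq\cH^\gamma_\beta(K)+\eta.
\]
Write $\cC^\beta_{2\delta_i}(y_i)=B_i\times I_i$. Choose $\varphi_i\in C_c^\infty(B_i\times I_i;[0,1])$ equal to $1$ on $\cC^\beta_{\delta_i}(y_i)$, with $|\nabla\varphi_i|\lesssim\delta_i^{-1}$ and $|\partial_t\varphi_i|\lesssim\delta_i^{-\beta}$. The function $\varphi=\max_i\varphi_i$ is Lipschitz, so by mollification it is admissible in \eqref{DR} for small $\eta$. As $\eta\to0$ it converges pointwise to $\one_K$, whence $\int\varphi\,d\mu\to\mu(K)$.

Let $E_i\subset B_i\times I_i$ be the set where $i$ is the first index with $\varphi_i=\varphi>0$. These sets are disjoint. Almost everywhere, $\nabla_{x,t}\varphi=\sum_i\one_{E_i}\nabla_{x,t}\varphi_i$.

\textsc{Step 2}: the main estimate. We claim that for every $0\leq w\in L^{\bq}L^r$
\begin{equation}\label{main}
\int\big(w^2|\partial_t\varphi|+w^3|\nabla\varphi|\big)\,dx\,dt\to0\qquad\text{as }\eta\to0.
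\end{equation}
Put $a_i=\|w\one_{E_i}\|_{\bq,r}$ and $a=\|(a_i)_i\|_{\ell^m}$. We use H\"older's inequality on each $B_i\times I_i$, then $\gamma_2(\beta)\geq\gamma$, then H\"older's inequality in $i$. The integral is bounded by a constant times
\[
\sum_ia_i^2\,\delta_i^{(1-\frac2m)\gamma_2(\beta)}+\sum_ia_i^3\,\delta_i^{(1-\frac3m)\gamma}\leq a^2\mathsf S^{1-\frac2m}+a^3\mathsf S^{1-\frac3m}.
\]
By Lemma \ref{l:disj}, $a\leq\|w\one_{\{\varphi>0\}}\|_{\bq,r}$. This proves \eqref{main} if $\cH^\gamma_\beta(K)=0$.

If instead $\bq<\infty$ and $\mathsf S$ is merely bounded, it suffices to see that $a\to0$. For $r<\infty$ this follows from dominated convergence, since $|K|=0$. For $r=\infty$ we have $m=\infty$ and $a\leq\sup_i\|w\|_{L^{\bq}(I_i;L^\infty)}\to0$.

Taking $w=(|u|+|p|^{1/2})\one_{\Omega\times(0,T)}$ proves the proposition for $\overline\eps[u]$.

\textsc{Step 3}: the interior pressure. Let $\mu=\eps[u]$. By inner regularity it suffices to treat compact sets $K\subset B\times I$, where $B\Subset B'\Subset\Omega$ are balls and $I\Subset(0,T)$. For $t\in I$ write $p=p_0+p_1$, where
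\[
p_0=(-\Delta)^{-1}\div\div(\one_{B'}u\otimes u).
\]
Then $p_1\in L^{3/2}(B'\times I)$ is harmonic in $x$. Hence $\nabla p_1\in L^{3/2}(I;L^\infty(B))$ and $u\cdot\nabla p_1\in L^1(B\times I)$. Using $\div u=0$ and $|K|=0$, we get
\[
\int p_1\,u\cdot\nabla\varphi=-\int\varphi\,u\cdot\nabla p_1\to0.
\]
If $r<\infty$, the Calder\'on--Zygmund estimate allows the choice $w=(|u|+|p_0|^{1/2})\one_{B\times I}$ in \eqref{main}, and we are done.

If $r=\infty$, the choice $w=|u|\one_{B\times I}$ handles the terms without pressure, and $\|p_0(t)\|_{BMO}\lesssim\|u(t)\|^2_{L^\infty(B')}$. In the spirit of \cite{HP}, write $\varphi=\sum_i\psi_i$ with $\psi_1=\varphi_1$ and $\psi_i=\max_{j\leq i}\varphi_j-\max_{j<i}\varphi_j$. The function $\psi_i$ is supported in $B_i\times I_i$. Since the radii are non-increasing, $|\nabla\psi_i|\lesssim\delta_i^{-1}$. By $\div u=0$ we may subtract from $p_0(t)$ its average on $B_i$, and so
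\[
\Big|\int p_0\,u\cdot\nabla\varphi\Big|\lesssim\sum_i\delta_i^{d-1}\int_{I_i}\|u(t)\|^3_{L^\infty(B')}\,dt\lesssim\mathsf S\,\sup_i\|u\|^3_{L^{\bq}(I_i;L^\infty(B'))}.
\]
Here we used $\gamma=d-1+\beta(1-3/\bq)$. The right-hand side tends to $0$ under either assumption.
\end{proof}

\subsection{Numerology in three dimensions}\label{s:num}
For $d=3$, the table compares the exponent $\tilde s$ of \eqref{old} with the optimal exponent $s_*$. The last row is the least possible value of the usual space-time Hausdorff dimension.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$(q,r)$&$(4,4)$&$(6,4)$&$(5,5)$&$(\infty,9/2)$&$(\infty,6)$&$(\infty,\infty)$\\
\midrule
$\tilde s$&$1/3$&$4/5$&$1$&$5/3$&$2$&$3$\\
$s_*$&$1$&$4/3$&$2$&$5/3$&$7/3$&$3$\\
$\alpha_*$&$2$&$11/6$&$3/2$&$5/3$&$4/3$&$1$\\
$s(1)$&$1/2$&$8/11$&$3/2$&$1$&$2$&$3$\\
\bottomrule
\end{tabular}
\end{center}

\section{From energy currents to Euler solutions}\label{s:ci}

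Both existence theorems rest on the following proposition.

\begin{proposition}[Realization]\label{p:real}
Let $(e,F,W)$ be a current. Let $\cU\subset\R^{d+1}$ be a bounded open set such that $e>0$ in $\cU$ and $e=0$ almost everywhere outside $\cU$. Assume one of the following:
\begin{itemize}
\item[(A)] $e,F,W$ are continuous in $\cU$;
\item[(B)] $q,r<\infty$ and $e:\cU\to(0,\infty]$ is lower semicontinuous.
\end{itemize}
Put $p=-\frac2de$. Then there is $u\in L^qL^r$, vanishing outside $\cU$, such that $(u,p)$ solves the Euler equations in $\R^{d+1}$ and $\eps[u]=-\partial_te-\div F$.
\end{proposition}

Note that $p\in L^{q/2}L^{r/2}$, because $|p|\leq W^2$. We work in $Z=\R^d\times\R^{d\times d}_{\rm sym}\times\R^d$ and set
\[
k(a)=\big(a,\ a\otimes a,\ \tfrac12|a|^2a\big),\qquad H_\rho=\text{the interior of the convex hull of }\{k(a):|a|\leq\rho\}.
\]
The map $(v,\Sigma,G)\mapsto(\lambda v,\lambda^2\Sigma,\lambda^3G)$ sends $H_\rho$ onto $H_{\lambda\rho}$. In particular, $\{(\zeta,\rho):\zeta\in H_\rho\}$ is open in $Z\times(0,\infty)$.

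\begin{lemma}[Convex hulls]\label{l:hull}
\hfill
\begin{itemize}
\item[(a)] The increasing union of the sets $H_\rho$ is $H_\infty:=\{(v,\Sigma,G):\Sigma>v\otimes v\}$.
\item[(b)] There is $R_0=R_0(d)$ such that $(0,\frac2de\,\Id,F)\in H_{R_0W}$ whenever $0<e\leq W^2$ and $|F|\leq We$.
\item[(c)] For each $\omega\in(0,1)$ there is $C_\omega$ with the following property. Let $e,F,W$ be as in (b), let $|(v,\Sigma,\Phi)|\leq1/\omega$, and suppose $\frac2de\,\Id+\Sigma-v\otimes v\geq\omega\,\Id$. Then
\[
\big(v,\ \Sigma+\tfrac2de\,\Id,\ \Phi+F+\tfrac2de\,v\big)\in H_{C_\omega(1+W)}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Jensen's inequality and openness give $H_\rho\subset H_\infty$. Suppose that $(v,\Sigma,G)\in H_\infty$ is not interior to the convex hull of $k(\R^d)$. Then there is $(b,A,g)\in Z\setminus\{0\}$ with
\[
b\cdot a+Aa\cdot a+\tfrac12|a|^2g\cdot a\leq b\cdot v+A:\Sigma+g\cdot G\qquad\forall a\in\R^d.
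\]
Letting $|a|\to\infty$ gives $g=0$ and then $A\leq0$. Taking $a=v$ gives $A:(\Sigma-v\otimes v)\geq0$, so $A=0$. Then $b=0$, a contradiction. Hence the point is interior to the convex hull of finitely many $k(a)$, and it lies in some $H_\rho$.

(b) By (a) and compactness, some $H_{R_0}$ contains $(0,\frac2d\Id,G)$ for all $|G|\leq1$. By scaling we may take $W=1$. Then $(0,\frac2de\,\Id,F)=e\,(0,\frac2d\Id,F/e)+(1-e)k(0)\in H_{R_0}$.

(c) For $\Gamma>0$ and $\theta\in(0,\frac12)$, let $e_1=\min((1-\theta)e,\Gamma)$ and $e_2=e-e_1\in[\theta e,e]$. The point in question is $(1-\theta)\zeta_1+\theta\zeta_2$, where
\[
\zeta_1=\tfrac1{1-\theta}\big(v,\Sigma+\tfrac2de_1\Id,\Phi\big),\qquad\zeta_2=\tfrac1\theta\big(0,\tfrac2de_2\Id,F+\tfrac2de\,v\big).
\]
We can ensure $\frac2de_1\Id+\Sigma-\frac{v\otimes v}{1-\theta}\geq\frac\omega2\Id$ with $\Gamma,\theta$ depending only on $\omega$ and $d$. Indeed, a large $\Gamma$ handles the case $e_1=\Gamma$. In the other case $e\leq2\Gamma$, and a small $\theta$ suffices. So $\zeta_1$ lies in a fixed compact subset of $H_\infty$, hence in a fixed $H_\rho$. By (b), $\zeta_2\in H_{R_0W'}$ with $W'=(W+1/\omega)/\theta$. We conclude by convexity.
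\end{proof}

The perturbations will be fields $z=(v,\Sigma,\Phi)$ solving the linear system
\begin{equation}\label{L}
\div v=0,\qquad\partial_tv+\div\Sigma=0,\qquad\tfrac12\partial_t\tr\Sigma+\div\Phi=0.
\end{equation}

\begin{lemma}[Localized waves]\label{l:wave}
Let $(\bar v,\bar\Sigma,\bar G)$ be a multiple of $k(a)-k(b)$, let $\bar p\in\R$, and set $\bar z=(\bar v,\bar\Sigma,\bar\Phi)$ with $\bar\Phi=\bar G+\bar p\,\bar v$. There are a unit vector $\xi$ and $c\in\R$ with the following property. For every $\chi\in C^\infty_c(\R^{d+1})$, the system \eqref{L} has smooth solutions supported in $\spt\chi$ of the form
\[
\bar z\,\chi\cos\big(\lambda(\xi\cdot x+ct)\big)+O(\lambda^{-1})\qquad\text{uniformly as }\lambda\to\infty.
\]
\end{lemma}
\begin{proof}
Choose $\xi\perp a-b$ and $c=-a\cdot\xi=-b\cdot\xi$. Then
\begin{equation}\label{cone}
\bar v\cdot\xi=0,\qquad c\bar v+\bar\Sigma\xi=0,\qquad\tfrac c2\tr\bar\Sigma+\bar\Phi\cdot\xi=0.
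\end{equation}
For a scalar function $\phi$ define successively
\begin{align*}
v_1&=\bar v\Delta\phi-\nabla(\bar v\cdot\nabla\phi),&g&=\partial_tv_1+\div(\bar\Sigma\Delta\phi),\\
\Sigma_1&=\bar\Sigma\Delta^2\phi-\nabla g-(\nabla g)^T+(\div g)\Id,&f&=\tfrac12\partial_t\tr\Sigma_1+\div(\bar\Phi\Delta^2\phi),
\end{align*}
and $\mathcal A\phi=(\Delta^2v_1,\ \Delta\Sigma_1,\ \bar\Phi\Delta^3\phi-\nabla f)$. We have $\div v_1=0$ and $\partial_t\Delta v_1+\div\Sigma_1=\Delta g-\Delta g=0$. The last equation in \eqref{L} reduces to $\Delta f-\Delta f=0$. So $\mathcal A\phi$ solves \eqref{L}.

The operator $\mathcal A$ has constant coefficients and is homogeneous of order six. If $\phi=\psi(\xi\cdot x+ct)$, then \eqref{cone} gives $v_1=\bar v\psi''$, $g=0$ and $f=0$, so that $\mathcal A\phi=\bar z\psi^{(6)}$. It remains to take $\phi=-\lambda^{-6}\chi\cos(\lambda(\xi\cdot x+ct))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:real}]
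For $z=(v,\Sigma,\Phi)$ define on $\cU$
\[
\zeta[z]=\big(v,\ \Sigma-p\,\Id,\ \Phi+F-p\,v\big),\qquad D[z]=2e+\tr\Sigma-|v|^2.
\]
Call $(z,\rho)$ a \emph{subsolution} if $z\in C_c^\infty(\cU;Z)$ solves \eqref{L}, $\rho\in L^qL^r$, and $\zeta[z](y)\in H_{\rho(y)}$ for almost every $y\in\cU$. In case (A) we also require that $\rho=R_0W$ and that the inclusion holds everywhere in $\cU$. By Lemma \ref{l:hull}(b), $(0,R_0W)$ is a subsolution.

Where the inclusion holds, Carath\'eodory's theorem gives
\begin{equation}\label{car}
\zeta[z]=\sum_{i=1}^{n}\theta_ik(a_i),\qquad|a_i|\leq\rho,\qquad0<D[z]=\sum_{i=1}^n\theta_i|a_i-v|^2\leq\rho^2,
\end{equation}
with convex weights $\theta_1\geq\theta_2\geq\cdots$ and $n=n(d)$.

\textsc{Step 1}: perturbation. Let $(z,\rho)$ be a subsolution and $\eta>0$. We claim that there are $\rho'\geq\rho$ with $\|\rho'-\rho\|_{q,r}\leq\eta$, and subsolutions $(z_\lambda,\rho')$ for all large $\lambda$, such that
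\begin{equation}\label{gain}
v_\lambda\rightharpoonup v\text{ in }L^2,\qquad\liminf_{\lambda\to\infty}\|v_\lambda-v\|_{L^2}^2\geq c_d\,\mathcal J,\qquad\text{where }\mathcal J=\int_\cU\frac{D[z]^2}{\rho^2}.
\end{equation}
By Lusin's theorem there is a compact $E\subset\cU$, carrying at least half of the integral $\mathcal J$, on which the inclusion holds and the restrictions of $e,F,\rho$ are finite and continuous.

Fix $y_0\in E$ and use \eqref{car} at $y_0$. Since $D[z]\leq\sum_i\theta_i|a_i-a_1|^2$, some index $i$ satisfies $\theta_i|a_i-a_1|\geq D[z]/(2n\rho)$. Let $\bar\zeta=\frac12\theta_i(k(a_i)-k(a_1))$. The points $\zeta[z](y_0)\pm2\bar\zeta$ are still convex combinations of the $k(a_j)$. Therefore
\[
\zeta[z](y_0)+[-\bar\zeta,\bar\zeta]\subset H_{\rho(y_0)}.
\]
Let $\bar z$ be associated to $\bar\zeta$ and $\bar p=p(y_0)$ as in Lemma \ref{l:wave}. There are a ball $B\subset\cU$ centred at $y_0$ and $\omega\in(0,1)$ such that, for all $z'=(v',\Sigma',\Phi')$ within distance $\omega$ of the segment $[-\bar z,\bar z]$:
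\begin{itemize}
\item[(1)] on $B\cap E$ we have $\zeta[z+z']\in H_\rho$ and $D[z]/\rho\leq8n|\bar v|$;
\item[(2)] on $B$ we have $|z+z'|\leq1/\omega$ and $\frac2de\,\Id+\Sigma+\Sigma'-(v+v')\otimes(v+v')\geq\omega\,\Id$.
\end{itemize}
Property (1) follows from continuity on $E$, and in case (A) it can be arranged on all of $B$. Property (2) follows from Lemma \ref{l:hull}(a) and the lower semicontinuity of $e$ at $y_0$.

Cover $E$ by finitely many such balls $B_j$, with data $\bar z_j,\omega_j$. Choose disjoint compact sets $E_j\subset E\cap B_j$ whose union carries at least a quarter of $\mathcal J$. Choose $\chi_j\in C_c^\infty(B_j;[0,1])$ with disjoint supports and $\chi_j=1$ on $E_j$. In case (A) let $\rho'=\rho$. In case (B) let
\[
\rho'=\rho+\sum_jC_{\omega_j}(1+W)\one_{\spt\chi_j\setminus E}.
\]
The constants $C_{\omega_j}$ do not depend on the cutoffs, and $q,r<\infty$. So dominated convergence gives $\|\rho'-\rho\|_{q,r}\leq\eta$ once each $\spt\chi_j$ is close enough to $E_j$.

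Let $z_\lambda$ be $z$ plus the waves of Lemma \ref{l:wave} for the pairs $(\bar z_j,\chi_j)$. For large $\lambda$ the pair $(z_\lambda,\rho')$ is a subsolution. This follows from (1) on $E$, and everywhere in case (A). In case (B) it follows outside $E$ from (2) and Lemma \ref{l:hull}(c). Finally $v_\lambda\rightharpoonup v$ and $\|v_\lambda-v\|^2_{L^2}\to\frac12\sum_j|\bar v_j|^2\int\chi_j^2$. Together with (1), this gives \eqref{gain}.

\textsc{Step 2}: iteration. Starting from $(0,R_0W)$, Step 1 yields subsolutions $(z_j,\rho_j)$ with $\rho_j\uparrow\rho_\infty\in L^qL^r$. Taking $\lambda$ large at each stage, the increments $w_j=v_{j+1}-v_j$ satisfy
\[
\|w_j\|_{L^2}^2\geq\frac{c_d}2\int_\cU\frac{D[z_j]^2}{\rho_\infty^2},\qquad\Big|\int w_i\cdot w_j\Big|\leq2^{-i-j}\quad\text{for }i<j.
\]
Since $|v_j|\leq\rho_\infty\in L^2(\cU)$, we deduce that $\sum_j\|w_j\|^2_{L^2}<\infty$ and that $v_j$ converges in $L^2$ to some $u$ with $|u|\leq\rho_\infty\one_\cU$. Along a subsequence, $v_j\to u$ and $D[z_j]\to0$ almost everywhere in $\cU$. By \eqref{car}, $\zeta[z_j]\to k(u)$ almost everywhere in $\cU$. Since $\rho_\infty,W\in L^3(\cU)$, dominated convergence gives
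\[
z_j\to\Big(u,\ u\otimes u+p\,\Id,\ \big(\tfrac12|u|^2+p\big)u-F\Big)\qquad\text{in }L^1(\R^{d+1}).
\]
The limit solves \eqref{L}. The first two equations are the Euler equations. As $\frac12\tr(p\,\Id)=-e$, the third one reads $\eps[u]=-\partial_te-\div F$.
\end{proof}

\section{Dissipation on sets of minimal dimension}\label{s:sharp}

A \emph{block measure} is a finite sum of positive multiples of Lebesgue measure on sets $A\times I$, with $A$ a cube and $I$ a bounded interval. Theorem \ref{t:sharp} is obtained by iterating the next proposition.

\begin{proposition}[Cheap concentration]\label{p:step}
Let $\alpha>0$, $s>s(\alpha)$ and $\eta>0$. Let $\nu$ be a block measure supported in an open set $O$. There are a block measure $\nu'$ of the same mass and a regular current $(e,F,W)$, both supported in $O$, such that
\[
\partial_te+\div F=\nu-\nu',\qquad\|W\|_{q,r}\leq\eta,
\]
and $\spt\nu'$ is covered by finitely many cylinders $\cC^\alpha_{\delta_i}$ with $\sum_i\delta_i^s\leq\eta$.
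\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Take a cube $A\Subset\Omega$ and $0<t_1<t_2<T$. Let $\nu_0$ be Lebesgue measure on $A\times(t_1,t_2)$, and let $O_0\Subset\Omega\times(0,T)$ be an open neighbourhood of its support. The regular current
\[
e_0=\big(t_2-\max(t,t_1)\big)\one_{A\times(0,t_2)},\qquad F_0=0,\qquad W_0=\sqrt{t_2}\,\one_{A\times(0,t_2)}
\]
satisfies $\partial_te_0=-\nu_0$ for $t>0$.

Let $(\alpha_k,\varsigma_k)_{k\geq1}$ list all rational pairs with $\alpha_k>0$ and $\varsigma_k>s(\alpha_k)$, each pair occurring infinitely often. Apply Proposition \ref{p:step} to $\nu_{k-1}$ and $O_{k-1}$ with parameters $\alpha_k,\varsigma_k,2^{-k}$. This gives $\nu_k$ and $(e_k,F_k,W_k)$. Let $O_k$ be an open neighbourhood of $\spt\nu_k$ whose closure lies both in $O_{k-1}$ and in the union of the covering cylinders.

The compact set $S=\bigcap_k\overline{O_k}$ has $\cH^{\varsigma_k}_{\alpha_k}(S)=0$ for all $k$. By \eqref{comp} and the continuity of $s(\cdot)$, we get $\dim_{\cH_\alpha}S\leq s(\alpha)$ for every $\alpha>0$. In particular $S$ is Lebesgue null, because $s(1)\leq d$.

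The series $(e,F,W)=\sum_{k\geq0}(e_k,F_k,W_k)$ is a current. It is locally finite outside $S$, so it is regular. The series for $e$ and $F$ converge in $L^1$. Hence in $\Omega\times(0,T)$
\[
-\partial_te-\div F=\lim_{k\to\infty}\nu_k=:\mu .
\]
This is a non-negative measure with the same mass as $\nu_0$, and it is supported in $S$. Apply Proposition \ref{p:real}(A), where $\cU$ is $\{e>0\}$ minus a closed null set containing the discontinuities of the current. We obtain a solution with $\eps[u]=\mu$ in $\Omega\times(0,T)$. The inequality $\dim_{\cH_\alpha}\spt\mu\geq s(\alpha)$ follows from Theorem \ref{t:lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
By additivity we may assume that $\nu$ has constant density $\varrho$ on a single block $A\times I$.

\textsc{Step 1}: parameters. Divide $I$ into $J$ intervals $(t_{j-1},t_j)$ of length $P$. Fix $J$ so large that
\[
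X:=\overline A\times[t_0,t_J+2P]\subset O,\qquad\big\|2\sqrt{\varrho P}\,\one_X\big\|_{q,r}\leq\eta/2.
\]
Divide $A$ into $N$ equal cubes $A_i$ of side $L\simeq N^{-1/d}$. We will let $N\to\infty$, and implicit constants may depend on all the data fixed before $N$. Each $A_i\times(t_{j-1},t_j)$ has mass $\mathfrak m=\varrho PL^d\simeq1/N$.

If $s>d$, put $\delta=L$. Otherwise fix $s'\in(s(\alpha),s)$ and put $\delta=N^{-1/s'}$. In both cases $N\delta^s\to0$. Let $\tau=\delta^\alpha$, and let $k_0\lesssim\log N$ be the least non-negative integer with $2^{-k_0}L\leq\delta$. Finally choose the starting times
\[
t_{ij}=t_j\quad\text{if }q\leq r,\qquad\qquad t_{ij}=t_j+\frac{iP}{N}\quad\text{if }q>r.
\]
Thus the cubes will collapse simultaneously if $q\leq r$, and one after another if $q>r$.

\textsc{Step 2}: the current. The mass first waits at rest. Set
\[
e^{\rm w}(x,t)=\varrho\sum_{i,j}\one_{A_i}(x)\int_{-\infty}^t\Big(\one_{(t_{j-1},t_j)}-\frac P\tau\one_{(t_{ij},t_{ij}+\tau)}\Big)\,dt'.
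\]
For $\tau\leq P$, each integral takes values in $[0,P]$ and vanishes outside $[t_{j-1},t_j+2P]$. Hence $(e^{\rm w},0,2\sqrt{\varrho P}\,\one_X)$ is a regular current. It satisfies $\partial_te^{\rm w}=\nu-\sum_{i,j}\mathfrak m[A_i\times(t_{ij},t_{ij}+\tau)]$.

Now apply Lemma \ref{l:half} $k_0$ times in succession to each of these $JN$ blocks. Let $\nu'$ be the sum of the final blocks, and let $(e,F,W)$ be the sum of all the currents, including the waiting one. Then $\partial_te+\div F=\nu-\nu'$.

By \eqref{Theta}, each halving has $\Theta\lesssim\max(L,\tau)$. Since $k_0\max(L,\tau)\to0$, everything is supported in $X$ for large $N$. The closure of each final block lies in a cylinder $\cC^\alpha_{d\delta}$, and $JN(d\delta)^s\to0$.

It remains to estimate $W$. If $s>d$ there are no halvings and we are done, so let $s\leq d$. Fix $j$ and $k<k_0$, let $\ell=2^{-k}L\in(\delta,L]$, and let $U,\Theta$ be given by \eqref{U}. Let $W_{jk}$ be the sum over $i$ of the functions $W$ of the corresponding halvings. As there are only $O(\log N)$ pairs $(j,k)$, it suffices to prove
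\begin{equation}\label{goal}
\|W_{jk}\|_{q,r}\lesssim\delta^{c}
\end{equation}
for some $c>0$ independent of $N,j,k$.

\textsc{Step 3}: a power saving. Put $\Lambda=U\ell^{d/r}N^{1/m}\Theta^{1/\bq}$. We claim that $\Lambda\lesssim\delta^c$. By \eqref{Theta},
\begin{equation}\label{NT}
N\Theta\simeq U^{-3}\ell^{1-d},
\end{equation}
so $\Lambda\simeq U^{1-3/\bq}N^{1/m-1/\bq}\ell^{d/r-(d-1)/\bq}$. Inserting in turn the two upper bounds for $U$ in \eqref{U}, we find
\begin{equation}\label{two}
\Lambda^2\lesssim N^{-(1-\frac1{\bq}-\frac2m)}\ell^{-\sigma},\qquad\Lambda^3\lesssim N^{-(1-\frac3m)}\tau^{-(1-\frac3{\bq})}\ell^{-\kappa}.
\end{equation}
If $\sigma<0$, the first bound gives $\Lambda^2\lesssim L^{|\sigma|}$, and $L\simeq\delta^{s'/d}$.

If $\sigma\geq0$, the first bound is a negative power of $N\ell^{s_*}$. We use Lemma \ref{l:exp} to bound $\Lambda$ by a negative power of $N\delta^{s(\alpha)}=\delta^{s(\alpha)-s'}$, which proves the claim.
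\begin{itemize}
\item If $\alpha\geq\alpha_*$, use the first bound and $\ell\geq\delta$.
\item If $\alpha<\alpha_*$ and $\kappa\geq0$, the second bound and $\ell\geq\delta$ give $\Lambda^3\lesssim(N\delta^{\gamma_3(\alpha)})^{-(1-3/m)}$.
\item If $\alpha<\alpha_*$ and $\kappa<0$, let $\ell_*=\delta^{\alpha/\alpha_*}$, so that $\tau=\ell_*^{\alpha_*}$ and $\ell_*^{s_*}=\delta^{s(\alpha)}$. For $\ell\geq\ell_*$ use the first bound. For $\ell\leq\ell_*$ the second gives $\Lambda^3\lesssim(N\ell_*^{\gamma_3(\alpha_*)})^{-(1-3/m)}$, and $\gamma_3(\alpha_*)=s_*$.
\end{itemize}

\textsc{Step 4}: proof of \eqref{goal}. The function $W_{jk}$ equals $C_dU$ on $N$ boxes and vanishes elsewhere. These boxes have disjoint cubes of side $\ell$ as bases, and their duration is at most $2\Theta$.

If $q\leq r$, the boxes share the same time interval, and $(\bq,m)=(q,r)$. Hence $\|W_{jk}\|_{q,r}\lesssim\Lambda$.

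If $q>r$, their starting times are $P/N$ apart. At most $C\max(1,N\Theta)$ boxes are present at any time, and the set of times at which some box is present has measure at most $C\min(1,N\Theta)$. Therefore
\[
\|W_{jk}\|_{q,r}\lesssim\begin{cases}U\ell^{d/r}(N\Theta)^{1/q}&\text{if }N\Theta\leq1,\\ \Lambda':=U\ell^{d/r}(N\Theta)^{1/r}&\text{if }N\Theta>1.\end{cases}
\]
Whatever the size of $N\Theta$, \eqref{NT} gives $\Lambda'\simeq(N\Theta)^{\frac1r-\frac13}\ell^{-\kappa/3}$.

If $\kappa\geq0$, then $\bq=m=r$ and $\Lambda'=\Lambda\lesssim\delta^c$. For large $N$ this excludes $N\Theta\leq1$, which would force $\Lambda'\gtrsim1$. So \eqref{goal} holds.

If $\kappa<0$, then $\bq=m=q$. The bound for $N\Theta\leq1$ is exactly $\Lambda$, while for $N\Theta>1$ we have $\Lambda'\lesssim L^{|\kappa|/3}$. Again \eqref{goal} holds.
\end{proof}

\section{Prescribing the dissipation measure}\label{s:char}

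Here we prove Theorem \ref{t:char} and Corollary \ref{c:all}. The construction combines three classical ideas: Rubio de Francia's iteration \cite{RdF}, cylinders whose shape depends on the local size of the solution as in \cite{KL}, and the control of a potential by a maximal function as in \cite{MW}.

\begin{proof}[Proof of Theorem \ref{t:char}]
The implication (i)$\Rightarrow$(ii) is immediate from \eqref{DR}.

Assume (ii). Fix $\chi\in C_c^\infty(\Omega\times(0,T);[0,1])$ equal to $1$ on $\spt\mu$, and let $w=(|f|^{1/2}+|G|^{1/3})\one_{\spt\chi}$. Let $y\in Q=Q(y',\ell,\tau)$ with $\ell,\tau\leq1$. Test with $\chi$ times a standard cutoff which equals $1$ on $Q$ and is supported in $Q'=Q(y',2\ell,2\tau)$. We get
\[
\mu(Q)\lesssim\ell^d\av{w^2}{Q'}+\tau\ell^{d-1}\av{w^3}{Q'}\lesssim\max\big(\ell^d\lambda^2,\tau\ell^{d-1}\lambda^3\big),\qquad\lambda=M(w^3)(y)^{1/3}.
\]
Hence $\cV\mu\lesssim M(w^3)^{1/3}$. Since $3<q,r<\infty$, (iii) follows from \eqref{max}.

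Now assume (iii), with $3\leq q,r<\infty$ and $\mu\neq0$. We construct a current as in Proposition \ref{p:real}(B).

\textsc{Step 1}: a regular majorant. Let $C_0$ be twice the norm of $M$ on $L^qL^r$, and set $U=\sum_{k\geq0}C_0^{-k}M^k(\cV\mu)$. Then $U\in L^qL^r$, $U>0$, $U\geq\cV\mu$ and $MU\leq C_0U$. Consequently, for cylinders $Q'\subset Q$,
\begin{equation}\label{A1}
\av UQ\leq C_0\inf_QU,\qquad C_0^{-1}\av UQ\leq\av U{Q'}\leq\frac{|Q|}{|Q'|}\av UQ.
\end{equation}

\textsc{Step 2}: intrinsic cylinders. Fix $\delta_0\in(0,1]$ smaller than the distance from $\spt\mu$ to the boundary of $\Omega\times(0,T)$. Let $\tau_j=2^{-j}\delta_0$ for $j\geq0$. For $y\in\spt\mu$, let $\ell_j(y)$ be the largest $\ell\in\{2^{-i}\delta_0:i\geq0\}$ such that
\[
\ell\leq\tau_j\av U{Q(y,\ell,\tau_j)}.
\]
It exists by \eqref{A1} and is a Borel function of $y$. Put $Q_j(y)=Q(y,\ell_j(y),\tau_j)$. By maximality and \eqref{A1},
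\begin{equation}\label{intr}
\ell_j(y)\leq\tau_j\av U{Q_j(y)},\qquad\text{and}\qquad\tau_j\av U{Q_j(y)}\leq2^{d+1}\ell_j(y)\quad\text{if }\ell_j(y)<\delta_0.
\end{equation}
The first inequality gives $\ell_j(y)^{d+1}\lesssim\int_{Q_j(y)}U$, so $\ell_j(y)\to0$ as $j\to\infty$.

We claim that there is $C_1\geq1$ such that
\begin{equation}\label{engulf}
Q_k(y')\cap Q_j(y)\neq\emptyset\ \text{ and }\ k\geq j-1\quad\Longrightarrow\quad\ell_k(y')\leq C_1\ell_j(y).
\end{equation}
We may suppose $\ell_k(y')>\ell_j(y)$, so that $\ell_j(y)<\delta_0$. Both cylinders then lie in $\tilde Q=Q(y',3\ell_k(y'),4\tau_j)$. By \eqref{intr} and \eqref{A1},
\[
\ell_j(y)\gtrsim\tau_j\av U{Q_j(y)}\gtrsim\tau_j\av U{\tilde Q}\gtrsim\tau_k\av U{Q_k(y')}\geq\ell_k(y').
\]
This proves \eqref{engulf}. In particular $C_1^{-1}\leq\ell_{j+1}(y)/\ell_j(y)\leq C_1$.

\textsc{Step 3}: the current. For $y=(x,t)\in\spt\mu$ define a continuous function $R_y$ on $[0,t)$ as follows. It equals $\ell_j(y)/C_1$ at time $t-\tau_j$, it is affine between these times, and it is constant on $[0,t-\tau_0]$. Let $e_y,F_y$ be given on $(0,t)$ by the formulas of Lemma \ref{l:dil}, for the balls of centre $x$ and radius $R_y$.

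On $[t-\tau_j,t-\tau_{j+1}]$ we have $C_1^{-2}\ell_j(y)\leq R_y\leq\ell_j(y)$ and $|R_y'|\leq2\ell_j(y)/\tau_j$. With \eqref{intr} and \eqref{A1}, this gives almost everywhere
\begin{equation}\label{ey}
|F_y|\leq C_2Ue_y,\qquad e_y\lesssim\delta_0^{-d}+\sum_{j\,:\,\ell_j(y)<\delta_0}\ell_j(y)^{-d}\one_{Q_j(y)}.
\end{equation}
Set $e=\int e_y\,d\mu(y)$. Each $e_y$ is lower semicontinuous, hence so is $e$ by Fatou's lemma. Thus $\cU=\{e>0\}$ is a bounded open subset of $\Omega\times(0,T)$.

\textsc{Step 4}: $e\in L^{q/2}L^{r/2}$. By \eqref{ey} and duality, it suffices to show that for $g\geq0$
\begin{equation}\label{carl}
\sum_{j\geq0}\tau_j\int_{\{\ell_j<\delta_0\}}\av g{Q_j(y)}\,d\mu(y)\lesssim\int U^2\,Mg\,dx\,dt.
\end{equation}
Indeed, by \eqref{max} the right-hand side is at most $C\|U\|^2_{q,r}\|g\|_{(q/2)',(r/2)'}$.

For $\lambda>0$ let $Y_j^\lambda=\{y\in\spt\mu:\ell_j(y)<\delta_0,\ \av g{Q_j(y)}>\lambda\}$. For $j=0,1,\dots$ in turn, select a maximal family of cylinders $Q_j(y)$ with $y\in Y^\lambda_j$ which are disjoint from each other and from those selected before. Call the selected cylinders $Q^i=Q_{j_i}(y_i)$, and let $\ell^i$ be their radii.

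If $y\in Y_j^\lambda$, then $Q_j(y)$ meets some $Q^i$ with $j_i\leq j$. By \eqref{engulf}, $y\in\hat Q^i:=Q(y_i,(1+C_1)\ell^i,2\tau_{j_i})$. Summing the geometric series in $j$, we obtain
\[
\sum_j\tau_j\,\mu(Y^\lambda_j)\leq2\sum_i\tau_{j_i}\,\mu(\hat Q^i).
\]
Cover $\hat Q^i$ by a bounded number of translates $Q'$ of $Q^i$ meeting it. By \eqref{A1} and \eqref{intr},
\[
\inf_{Q'}\cV\mu\leq\av U{Q'}\lesssim\av U{Q^i}\lesssim\ell^i/\tau_{j_i}.
\]
The definition \eqref{V} then gives
\[
\mu(Q')\lesssim\max\Big(\av U{Q^i}^2(\ell^i)^d,\ \av U{Q^i}^3\tau_{j_i}(\ell^i)^{d-1}\Big)\lesssim\av U{Q^i}^2(\ell^i)^d.
\]
The $Q^i$ are disjoint subsets of $\{Mg>\lambda\}$. Therefore
\[
\sum_j\tau_j\,\mu(Y^\lambda_j)\lesssim\sum_i\av U{Q^i}^2|Q^i|\leq\int_{\{Mg>\lambda\}}U^2.
\]
Integrating in $\lambda$ proves \eqref{carl}.

\textsc{Step 5}: conclusion. By Step 4 and \eqref{ey}, $\int\|F_y\|_{L^1}\,d\mu(y)\leq C_2\int Ue<\infty$. So $F=\int F_y\,d\mu(y)$ is well defined, and $(e,F,W)$ is a current with $W=(C_2U+\sqrt e)\one_\cU$.

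Let $\varphi\in C_c^\infty(\Omega\times(0,T))$. For $\mu$-almost every $y=(x,t)$ we have $F_y\in L^1$. Apply Lemma \ref{l:dil} on $[0,t-\tau_j]$ and let $j\to\infty$. Since $\ell_j(y)\to0$, we get $\int(e_y\partial_t\varphi+F_y\cdot\nabla\varphi)=\varphi(y)$. Integrating in $y$ gives $-\partial_te-\div F=\mu$ in $\Omega\times(0,T)$. Proposition \ref{p:real}(B) now yields (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:all}]
By \eqref{id} and \eqref{par}, $\sigma<0$ forces $\kappa<0$, $r<\infty$ and $\bq=q<\infty$. The condition $\sigma<0$ then reads $\frac{d(r-2)}{r+d}<\frac2{q-1}$. Choose $\theta$ strictly between these two numbers, so that $\theta\in(0,1)$.

The minimum in \eqref{V}, raised to the power $2+\theta=2(1-\theta)+3\theta$, is at most $\mu(Q)\ell^{\theta-d}\tau^{-\theta}$. Hence
\[
(\cV\mu)^{2+\theta}\lesssim\mathsf k*\mu,\qquad\mathsf k(x,t)=|x|^{\theta-d}|t|^{-\theta}\one_{\{|x|<2,\,|t|<2\}}.
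\]
The choice of $\theta$ gives $\mathsf k\in L^{\frac q{2+\theta}}L^{\frac r{2+\theta}}$, and both exponents exceed $1$. By Minkowski's inequality $\cV\mu\in L^qL^r$, and the implication (iii)$\Rightarrow$(i) applies.
\end{proof}

\end{document}
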